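\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)},nosep}
\setlist[itemize,1]{nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\RDC}{\mathrm{RDC}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\Rule}{\mathrm{Rule}}
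\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Elim}{\mathrm{Elim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsO}{\varepsilon_{\Omega+1}}
\newcommand{\val}{\rightsquigarrow}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cn}[1]{\mathbf{#1}}

\title{Kreisel--L\'evy-type theorems for constructive\\ Zermelo--Fraenkel and other set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shu and Rathjen showed that the soundness schema of Kripke--Platek set theory is equivalent to transfinite induction along $\epsO$. Their theorem allows Separation and Collection up to any fixed complexity, and it fails for ZF. We show that in intuitionistic logic no bound on Collection is needed. The equivalence holds for constructive Zermelo--Fraenkel set theory (CZF) and for every extension of CZF by finitely many axioms. The main step is a conservation theorem: the provable instances of any one formula all follow from Set Induction and a single sentence. It is proved by realisability with many-valued recursive set functions. Adding full Separation to CZF, on the other hand, rules out such an equivalence for every definable relation.
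\end{abstract}

\tableofcontents

\section{Introduction}

Kreisel and L\'evy \cite{KL68} found a mathematical equivalent of the assertion that Peano arithmetic is sound. Write $\RFN(T)$ for the schema saying that every $T$-provable numerical instance of a formula is true, and $\TI$ for transfinite induction for all formulas. Their theorem is
\[
\RFN(\PA)\equiv\TI(\eps_0)\quad\text{over }\PA .
\]
A proof by infinitary cut elimination is given in \cite{Sch77}, and versions for second-order arithmetic are studied in \cite{Fri22}. Shu and Rathjen \cite{SR22} brought the theorem to set theory. With $\Omega$ standing for the order type of the class of ordinals, they proved
\[
\RFN(\KP)\equiv\TI(\epsO)\quad\text{over }\KP,
\]
where KP is Kripke--Platek set theory with infinity. They observed that Separation and Collection may be added up to a fixed complexity, and that ZF is a counterexample, since it proves $\TI(\epsO)$.

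In all these results, induction is the only axiom schema of unbounded complexity. The proofs depend on this. Cuts are eliminated down to the complexity of the other axioms, and a partial truth predicate does the rest.

We prove a Kreisel--L\'evy theorem for a theory with a second unbounded schema. Aczel's constructive Zermelo--Fraenkel set theory CZF \cite{Acz78,AR01} has intuitionistic logic and the following axioms.
\begin{enumerate}[label=\arabic*.]
\item Extensionality, Pair and Union.
\item Infinity: there is a least inductive set $\omega$.
\item Set Induction: $\forall x((\forall y\in x)F(y)\to F(x))\to\forall x\,F(x)$, for all $F$.
\item Separation for $\Delta_0$-formulas.
\item Strong Collection: for all $F$,
\[
(\forall x\in a)\exists y\,F(x,y)\to\exists b\,\big((\forall x\in a)(\exists y\in b)F(x,y)\wedge(\forall y\in b)(\exists x\in a)F(x,y)\big).
\]
\item Subset Collection, which over 1--5 is equivalent to one sentence, Fullness \cite{AR01}.
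\end{enumerate}
Axioms 1--5 form $\CZF^-$. Adding the law of excluded middle to CZF gives ZF, so CZF has the very axioms for which the classical theorem fails. Nevertheless the following holds, where RDC is the schema of relativised dependent choice.

\begin{thm}\label{main}
Let $\sigma$ be any sentence, and let $T$ be $\CZF^-+\sigma$ or $\CZF^-+\RDC+\sigma$. Then
\[
\RFN(T)\equiv\TI(\epsO)\quad\text{over }T.
\]
\end{thm}

This covers CZF and its extensions by, for example, Power Set, the Regular Extension Axiom, the Presentation Axiom, inaccessible or Mahlo sets, and excluded middle for $\Delta_0$-formulas. It also shows that $\ZF+\sigma$ proves the consistency of $\CZF+\sigma$ for every $\sigma$ (Corollary \ref{gap}).

The theorem is not a disguised case of the bounded one, because CZF is not finitely axiomatisable over Set Induction (Proposition \ref{notfinite}). What we prove is that it is so locally.

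\begin{thm}\label{local}
Let $T$ be as in Theorem \ref{main}. For every formula $\phi(x)$ there is a $T$-provable sentence $\theta$ such that every $T$-provable instance $\phi(\bar n)$ follows from $\theta$ and Set Induction in intuitionistic logic. The transformation of proofs is primitive recursive.
\end{thm}

For ZF this is false even for consistency statements. Classically, full Collection implies full Separation over KP, so the two schemata cannot be examined one at a time. Intuitionistically they can, and the obstruction turns out to be Separation.

\begin{thm}\label{negative}
Suppose that $\ZF+\RFN(\ZF)$ is consistent. Let $T$ be CZF with full Separation, or intuitionistic ZF (with Collection or with Replacement), or ZF. Then there is no definable relation $\lhd$ with $\RFN(T)\equiv\TI(\lhd)$ over $T$.
\end{thm}

The new ingredient is Theorem \ref{local}, and its proof combines two older ideas. One is to realise Collection by set recursion. This goes back to Tharp \cite{Tha71}. The closest earlier work is Rathjen's realisability with sets of witnesses \cite{Rat12}, which reduces $\CZF^-$ and some of its extensions to intuitionistic Kripke--Platek theories for formulas of low complexity. The other idea is Goodman's use of an oracle to make given formulas self-realising \cite{Goo78,Bee79}. Goodman's oracle is a generic choice function. Ours may return any correct witness, as in Moschovakis's many-valued computations \cite{Mos69}, so neither forcing nor choice is needed, and the formula $\phi$ and the axiom $\sigma$ can be arbitrary. Theorem \ref{negative} is a short application of the unboundedness argument of \cite{KL68}.

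We also need a cut elimination which does not use the linear ordering of the ordinals. For this we adapt the finite notations of Mints and Buchholz \cite{Min78,Buc91}. Our derivations branch over variables rather than sets, so cut elimination takes place in arithmetic.

Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:gentzen} derives induction from soundness by Gentzen's method. Sections \ref{sec:rec} and \ref{sec:real} prove Theorem \ref{local}. Sections \ref{sec:inf} and \ref{sec:cut} deal with cut elimination. Section \ref{sec:sound} completes the proof of Theorem \ref{main}, and Section \ref{sec:other} treats classical theories and Separation.

\section{Preliminary definitions}\label{sec:prelim}

Logic is intuitionistic unless we say otherwise. The only terms are variables, $\bot$ counts as atomic, and formulas are identified up to renaming of bound variables. Equality is an ordinary predicate, governed by finitely many axioms.

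IKP is the intuitionistic version of KP. It is contained in both KP and $\CZF^-$. It proves induction on $\omega$ for all formulas and allows definition by $\Sigma$-recursion, so it handles finite sequences of sets and contains Heyting arithmetic.

\begin{defn}
Let $Z(x)$ say $x=\varnothing$ and let $S(x,y)$ say $y=x\cup\{x\}$. Put
\[
N_n=\{Z(x_0),S(x_0,x_1),\dots,S(x_{n-1},x_n)\},
\]
and let $\phi(\bar n)$ be the universal closure of $\bigwedge N_n\to\phi(x_n)$. The \textbf{soundness principle} $\RFN(T)$ consists of the sentences
\[
(\forall n\in\omega)\big(\Prov_T(\ulcorner\phi(\bar n)\urcorner)\to\phi(n)\big),
\]
where $\phi$ has at most one free variable. Set parameters are covered by quantifying them inside $\phi$.
\end{defn}

\begin{defn}
Let $y\lhd x$ be a formula with two free variables. A formula $F$, possibly with parameters, is \textbf{progressive} if $\forall x(\forall y(y\lhd x\to F(y))\to F(x))$. We write $\Prog_\lhd(F)$ for this. The schema $\TI(\lhd)$ consists of the universal closures of the formulas $\Prog_\lhd(F)\to\forall x\,F(x)$.
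\end{defn}

Thus Set Induction is $\TI(\in)$. We work with an arbitrary $\lhd$, which costs nothing.

\begin{defn}\label{heights}
The class $E_n$ of \textbf{heights of level $n$} is defined as follows. $E_0$ consists of a copy of each set and a further symbol $\Omega$. $E_{n+1}$ consists of the finite sequences of members of $E_n$. The level is part of the code of a height. We write the sequence $\alpha_1,\dots,\alpha_k$ as $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$, and $+$ denotes concatenation.

The relation $\prec$ is the least transitive relation with the following properties.
\begin{enumerate}[label=(\alph*)]
\item At level $0$: $x\prec\Omega$ for every set $x$, and $y\prec x$ if $y\lhd x$.
\item $\gamma+\delta\prec\gamma+\omega^\alpha+\delta$.
\item $\gamma+\omega^{\beta_1}+\dots+\omega^{\beta_k}\prec\gamma+\omega^\alpha$ if $\beta_1,\dots,\beta_k\prec\alpha$.
\end{enumerate}
Here $\gamma$ and $\delta$ may be empty. We call the instances of (a)--(c) \textbf{steps}. We write $\eps(\lhd)$ for the relation $\prec$, and $\epsO$ for $\eps(\in)$.
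\end{defn}

The clauses are finitary. So ``$\alpha\in E_n$'' and ``$\alpha\prec\beta$'' are expressed by single formulas, which assert the existence of finite derivations. Only heights of equal level are related, and $\alpha\prec\beta$ holds exactly when a nonempty finite chain of steps leads from $\beta$ down to $\alpha$. At positive levels we have
\begin{equation}\label{sum}
\beta\prec\beta'\ \to\ \alpha+\beta\prec\alpha+\beta',
\qquad\qquad
\alpha,\beta\prec\alpha+\beta\ \text{ if $\alpha$ and $\beta$ are nonempty.}
\end{equation}
Classically, when $\lhd$ is $\in$, the levels have ranks $\Omega+1,\ \omega^{\Omega+1},\ \omega^{\omega^{\Omega+1}},\dots$, with supremum $\epsO$. Over KP our schema $\TI(\epsO)$ is equivalent to that of \cite{SR22}; see the remark after Proposition \ref{classical}.

\begin{defn}
Let $\sigma$ be a sentence which implies the equality axioms. The theory $T(\sigma,\lhd)$ has as axioms $\sigma$, Strong Collection and $\TI(\lhd)$. We use this notation only when the theory contains $\CZF^-$.
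\end{defn}

\begin{lem}\label{form}
For every sentence $\sigma$ there is $\sigma'$ such that $\CZF^-+\sigma$ and $T(\sigma',\in)$ have the same theorems, provably in Heyting arithmetic.
\end{lem}

\begin{proof}
Let $\sigma'$ be the conjunction of $\sigma$, the equality axioms, axioms 1 and 2, and the existence of $\varnothing$ and of binary intersections. We recall from \cite{AR01} how $\Delta_0$-Separation follows. Strong Collection gives Replacement, so $\|s\|=\{\varnothing: x\in s\}$ exists for each set $s$. By recursion on a $\Delta_0$-formula $A$ we find $[A]\subseteq\{\varnothing\}$ with $\varnothing\in[A]\leftrightarrow A$. Put
\[
[\bot]=\varnothing,\qquad [a\in b]=\|\{a\}\cap b\|,\qquad [a=b]=\|\{a\}\cap\{b\}\|.
\]
Use intersection and union for $\wedge$ and $\vee$, and put $[A\to B]=\big[\,[A]\cap[B]=[A]\,\big]$. Given the sets $[A(x)]$, the set
\[
s=\bigcup_{x\in a}\{x: u\in[A(x)]\}
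\]
is $\{x\in a:A(x)\}$. Then $[(\exists x\in a)A]=\|s\|$ and $[(\forall x\in a)A]=[s=a]$. The resulting proof is primitive recursive in $A$.
\end{proof}

\section{Provable well-orderings}\label{sec:gentzen}

We derive induction from soundness with Gentzen's jump \cite{Gen43}. Let $\TI_n(F)$ say that if $F$ is $\prec$-progressive on $E_n$, then $F$ holds on $E_n$.

\begin{defn}
Let $F^*(\gamma)$ be $\forall\delta(\delta\prec\gamma\vee\delta=\gamma\to F(\delta))$. The \textbf{jump} $F^J(\alpha)$ is
\[
\forall\gamma\,\big(F^*(\gamma)\to F^*(\gamma+\omega^\alpha)\big),
\]
where $\gamma$ ranges over the level following that of $\alpha$.
\end{defn}

If $F$ is progressive on the level of $\gamma$, and $F^*$ holds at every height one step below $\gamma$, then $F^*(\gamma)$ holds. We use this observation in both parts of the next lemma.

\begin{lem}\label{jump}
For every formula $F$:
\begin{enumerate}
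\item $\IKP+\TI(\lhd)$ proves $\TI_0(F)$;
\item IKP proves $(\forall n\in\omega)(\TI_n(F^J)\to\TI_{n+1}(F))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $F$ be progressive on $E_0$. Then $F^*$ is $\lhd$-progressive on sets. So it holds of all sets, and hence of $\Omega$.

(ii) Let $F$ be progressive on $E_{n+1}$. We show that $F^J$ is progressive on $E_n$. Assume $F^J(\beta)$ for all $\beta\prec\alpha$. We prove $F^*(\gamma)\to F^*(\gamma+\omega^\alpha)$ by induction on the length of $\gamma$.

Assume $F^*(\gamma)$. A height one step below $\gamma+\omega^\alpha$ has one of two forms. The first is $\gamma+\omega^{\beta_1}+\dots+\omega^{\beta_k}$ with $k\geq0$ and all $\beta_i\prec\alpha$. It satisfies $F^*$ by induction on $k$. The second is $\gamma'+\omega^\alpha$, where $\gamma'$ is $\gamma$ with one summand deleted. It satisfies $F^*$ because $F^*(\gamma')$ holds and $\gamma'$ is shorter than $\gamma$. Hence $F^*(\gamma+\omega^\alpha)$.

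By $\TI_n(F^J)$, the jump holds on all of $E_n$. The empty sequence has no predecessors, so it satisfies $F^*$. By induction on length, so does every member of $E_{n+1}$.
\end{proof}

\begin{cor}\label{easy}
Let $T$ be a primitive recursively axiomatised theory which contains $\IKP+\TI(\lhd)$, provably in Heyting arithmetic. Then $T+\RFN(T)\vdash\TI(\eps(\lhd))$.
\end{cor}

\begin{proof}
Let $\phi(n)$ be $\TI_n(F)$ with its other parameters universally quantified. To prove $\phi(\bar n)$ in $T$, apply Lemma \ref{jump}(i) to the $n$-th jump of $F$, and then apply (ii) $n$ times. This proof is primitive recursive in $n$. Hence $T$ proves $(\forall n\in\omega)\Prov_T(\ulcorner\phi(\bar n)\urcorner)$, and $\RFN(T)$ gives $(\forall n\in\omega)\phi(n)$. This implies induction along $\prec$ for $F$.
\end{proof}

\section{Many-valued recursive set functions}\label{sec:rec}

Our computations have sets as inputs, and a computation may have a whole class of values. They are relative to finitely many formulas
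\[
O_j(x_1,\dots,x_{n_j},y)\qquad(1\leq j\leq m,\ n_j\geq1),
\]
called \textbf{oracles}, which may have any complexity. We take constants $\cn s$ of arity $3$, $\cn c$ of arity $2$, and $\cn o_j$ of arity $n_j$, and code them by distinct natural numbers.

\begin{defn}\label{app}
The relation $[e](x)\val y$ is the least class relation closed under the following clauses.
\begin{itemize}
\item $[\tup{\cn q,x_1,\dots,x_k}](x)\val\tup{\cn q,x_1,\dots,x_k,x}$, if $\cn q$ is a constant of arity greater than $k+1$.
\item $[\tup{\cn o_j,x_1,\dots,x_{n_j-1}}](x_{n_j})\val y$, if $O_j(x_1,\dots,x_{n_j},y)$.
\item $[\tup{\cn s,x,y}](z)\val w$, if $[x](z)\val a$, $[y](z)\val b$ and $[a](b)\val w$ for some $a,b$.
\item $[\tup{\cn c,f}](a)\val r$, if $r$ is a set of ordered pairs with domain $a$, and $[f](x)\val w$ for all $\tup{x,w}\in r$.
\end{itemize}
The indices $e$ in these clauses are finite sequences.
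\end{defn}

This is legitimate by the Class Inductive Definition Theorem of \cite{AR01}. It says that for every class $\Psi$ of pairs, $\CZF^-$ proves the existence of a least class $I$ such that $\tup{X,a}\in\Psi$ and $X\subseteq I$ imply $a\in I$. By leastness, every member of $I$ arises in this way. Since our clauses concern distinct indices, each ``if'' is an ``if and only if''.

\begin{defn}
\textbf{Application terms} are built from variables and constants by forming $(tu)$, with brackets associating to the left. The formula $t\val y$, read ``$y$ is a value of $t$'', is defined by recursion on $t$.
\begin{itemize}
\item A variable $x$ has the single value $x$, and a constant $\cn q$ has the single value $\tup{\cn q}$.
\item $tu\val y$ is $\exists a\exists b\,(t\val a\wedge u\val b\wedge[a](b)\val y)$.
\end{itemize}
We write $t{\downarrow}$ for $\exists y\,(t\val y)$, and $t\simeq u$ for $\forall y(t\val y\leftrightarrow u\val y)$.
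\end{defn}

We always include oracles $\cn k,\cn p,\cn p_0,\cn p_1,\cn{in}_0,\cn{in}_1,\cn d,\cn b,\cn l,\cn r$. They have exactly the following values, where $i\in\{0,1\}$:
\begin{gather*}
\cn kxy\val x,\qquad \cn pxy\val\tup{x,y},\qquad \cn p_i\tup{x_0,x_1}\val x_i,\qquad
\cn{in}_ix\val\tup{i,x},\qquad \cn d\tup{i,x}f_0f_1\val f_i,\\
\cn b\,r\val\{y:\exists x\exists w\ \tup{x,\tup{y,w}}\in r\},\\
\cn l\,r\,x\val\tup{y,\tup{0,w}}\quad\text{and}\quad\cn r\,r\,y\val\tup{x,\tup{0,w}}\qquad\text{whenever }\tup{x,\tup{y,w}}\in r .
\end{gather*}

\begin{prop}\label{tau}
$\CZF^-$ proves the following.
\begin{enumerate}
\item $\cn q\,x_1\dots x_k$ has exactly one value if $k$ is less than the arity of $\cn q$.
\item $\cn o_j\vec x\val y\leftrightarrow O_j(\vec x,y)$.
\item $\cn sxyz\simeq xz(yz)$.
\item $\cn cfa\val r$ if and only if $r$ is a set of pairs with domain $a$ and $fx\val w$ for all $\tup{x,w}\in r$.
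\item If $fx{\downarrow}$ for all $x\in a$, then $\cn cfa{\downarrow}$.
\item If every member of $r$ has the form $\tup{x,\tup{y,w}}$, then $\cn b\,r{\downarrow}$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i)--(iv) restate the clauses. For (v), apply Strong Collection to
\[
(\forall x\in a)\exists z\,\exists w\,(z=\tup{x,w}\wedge fx\val w).
\]
Part (vi) is an instance of Replacement.
\end{proof}

Let $\tau$ be the conjunction of these finitely many statements, the equality axioms, Extensionality, the existence and injectivity of ordered pairs, and the existence and distinctness of $0$ and $1$. It is a single theorem of $\CZF^-$, and it depends only on the oracles. From now on we use $\tau$ in place of Collection.

\begin{lem}[Abstraction]\label{abs}
For each application term $t$ and variable $x$ there is a term $\lambda x.t$, not containing $x$, such that $\tau$ logically implies: $\lambda x.t$ has a value, and each of its values $f$ satisfies $\forall x\,(fx\simeq t)$.
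\end{lem}

\begin{proof}
Use the usual combinatory definition. Take $\cn{skk}$ if $t$ is $x$, take $\cn kt$ if $t$ is another variable or a constant, and take $\cn s(\lambda x.t_0)(\lambda x.t_1)$ if $t$ is $t_0t_1$. The first two cases are immediate. In the third, a value $f$ is the value of $\cn sf_0f_1$ for some values $f_i$ of $\lambda x.t_i$. Such an $f$ exists, and $fx\simeq f_0x(f_1x)\simeq t_0t_1$.
\end{proof}

Variables stand for sets. So $(\lambda z.u)t$ evaluates $t$ once, and all occurrences of $z$ in $u$ receive that same value. We abbreviate
\[
\mathrm{case}(t;f_0,f_1)=\big(\lambda z.\,\cn d\,z\,f_0\,f_1\,(\cn p_1z)\big)\,t .
\]

\section{Realisability and the reduction of Collection}\label{sec:real}

Fix $T=T(\sigma,\lhd)$ and a finite set $\Phi$ of formulas which is closed under subformulas and contains $\sigma$ and $y\lhd x$. A \textbf{$\Phi$-formula} is the result of substituting variables for the free variables of a member of $\Phi$.

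For each existential formula or disjunction $A(\vec x)$ in $\Phi$ we add an oracle $\cn o_A$. Its first argument is a dummy, and its values are as follows.
\begin{itemize}
\item If $A$ is $\exists y\,B(y,\vec x)$, the values of $\cn o_A\cn k\vec x$ are all $y$ such that $B(y,\vec x)$.
\item If $A$ is $A_0\vee A_1$, the values of $\cn o_A\cn k\vec x$ are all $\tup{i,0}$ such that $i\in\{0,1\}$ and $A_i(\vec x)$.
\end{itemize}
This completes the list of oracles, and so it fixes $\tau$.

\begin{defn}
We define $e\Vdash A$ for every formula $A$, whether or not it is a $\Phi$-formula. For a term $t$, we let $t\Vdash A$ mean that $t$ has a value and \emph{all} its values realise $A$.
\begin{align*}
e\Vdash A\ &:\leftrightarrow\ A\qquad\text{for atomic }A,\\
e\Vdash A\wedge B\ &:\leftrightarrow\ \exists a\exists b\,(e=\tup{a,b}\wedge a\Vdash A\wedge b\Vdash B),\\
e\Vdash A\vee B\ &:\leftrightarrow\ \exists a\,\big((e=\tup{0,a}\wedge a\Vdash A)\vee(e=\tup{1,a}\wedge a\Vdash B)\big),\\
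e\Vdash A\to B\ &:\leftrightarrow\ \forall a\,\big((a\Vdash A)\to(ea\Vdash B)\big),\\
e\Vdash\forall x\,A\ &:\leftrightarrow\ \forall x\,(ex\Vdash A),\\
e\Vdash\exists x\,A\ &:\leftrightarrow\ \exists x\exists a\,(e=\tup{x,a}\wedge a\Vdash A).
\end{align*}
\end{defn}

The definition commutes with substitution of variables. By Lemma \ref{abs}, $\tau$ implies the following rule.
\begin{equation}\label{let}
\text{If $t{\downarrow}$, and $u\Vdash B$ whenever $z$ is a value of $t$, then $(\lambda z.u)t\Vdash B$.}
\end{equation}

\begin{lem}[Logic]\label{logic}
From a natural deduction of $A$ from $B_1,\dots,B_k$ one obtains a term $t$ and a proof from $\tau$ of
\[
(h_1\Vdash B_1)\wedge\dots\wedge(h_k\Vdash B_k)\to(t\Vdash A).
\]
\end{lem}

\begin{proof}
We use induction on the deduction. The assumption $B_i$ receives the term $h_i$. For the rules we use the table below. In it $t$ belongs to the first premise, $u,u_0,u_1$ belong to the other premises, and $h$ belongs to a discharged assumption. The variable $x$ is an eigenvariable, and $y$ is the variable being substituted.
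\[
\begin{array}{c|c|c}
 &\text{introduction}&\text{elimination}\\\hline
\wedge&\cn p\,t\,u&\cn p_it\\
\vee&\cn{in}_it&\mathrm{case}(t;\lambda h.u_0,\lambda h.u_1)\\
\to&\lambda h.t&tu\\
\forall&\lambda x.t&ty\\
\exists&\cn p\,y\,t&\big(\lambda z.(\lambda x.\lambda h.u)(\cn p_0z)(\cn p_1z)\big)t\\
\bot& &t
\end{array}
\]
For $\to$-elimination, $t$ and $u$ have values, and $ea$ realises the conclusion for any values $e$ of $t$ and $a$ of $u$. So $tu$ has a value, and all its values realise the conclusion. The same argument handles $\forall$-elimination, the rules for $\wedge$, and the introduction of $\vee$ and $\exists$. The introduction of $\to$ and $\forall$ is Lemma \ref{abs}.

For $\vee$-elimination, each value $z$ of $t$ is a pair $\tup{i,h}$ in which $h$ realises the $i$-th disjunct. For this $z$, the body of the case term has the same values as $u_i$, so \eqref{let} applies. For $\exists$-elimination, each value $z$ is a pair $\tup{x,h}$ of a witness and a realiser, and the body has the same values as $u$. Finally, $t\Vdash\bot$ implies $\bot$, because $t$ has a value.
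\end{proof}

\begin{lem}[Self-realisation]\label{self}
For each $\Phi$-formula $A$ there is a term $t_A$ such that $\tau$ implies
\[
A\to(t_A\Vdash A)\qquad\text{and}\qquad\forall e\,\big((e\Vdash A)\to A\big).
\]
\end{lem}

\begin{proof}
It suffices to treat members of $\Phi$. For atomic $A$ let $t_A=\cn k$. Otherwise put
\begin{gather*}
t_{B\wedge C}=\cn p\,t_B\,t_C,\qquad t_{B\to C}=\lambda h.t_C,\qquad t_{\forall yB}=\lambda y.t_B,\\
t_{A}=(\lambda y.\cn p\,y\,t_B)(\cn o_A\cn k\vec x)\quad\text{if $A$ is $\exists y\,B$},\\
t_{A}=\mathrm{case}(\cn o_A\cn k\vec x;\ \lambda h.\cn{in}_0t_{A_0},\ \lambda h.\cn{in}_1t_{A_1})\quad\text{if $A$ is $A_0\vee A_1$}.
\end{gather*}
We prove both claims together by induction on $A$.

Suppose that $B\to C$ holds and $h\Vdash B$. Then $B$ holds, so $C$ holds and $t_C\Vdash C$. Conversely, suppose that $e\Vdash B\to C$ and $B$ holds. Then $e\,t_B\Vdash C$, so $C$ has a realiser and is true.

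If an existential formula or a disjunction is true, then its oracle has a value, and every value is a correct witness. So the first claim follows from \eqref{let}. A realiser of such a formula contains a realiser of an instance or a disjunct, which gives the second claim. The cases of $\wedge$ and $\forall$ follow directly from the induction hypothesis.
\end{proof}

\begin{lem}[Induction]\label{ind}
Each instance of $\TI(\lhd)$ has a realiser, provably from $\tau$ and $\TI(\lhd)$.
\end{lem}

\begin{proof}
Let $e\Vdash\Prog_\lhd(F)$, and let $w$ be a value of
\[
W=\lambda w.\lambda x.\,e\,x\,(\lambda y.\lambda h.wwy).
\]
Then $wwx\simeq e\,x\,(\lambda y.\lambda h.wwy)$. We prove $wwx\Vdash F(x)$ by $\lhd$-induction on $x$. Suppose it holds for all $y\lhd x$. If $h\Vdash y\lhd x$, then $y\lhd x$ by Lemma \ref{self}. Hence
\[
\lambda y.\lambda h.wwy\ \Vdash\ \forall y(y\lhd x\to F(y)),
\]
and so $wwx\Vdash F(x)$. Therefore $\lambda e.(\lambda w.\lambda x.wwx)W$ realises the instance. Abstracting over the parameters gives a realiser of its universal closure.
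\end{proof}

\begin{lem}[Strong Collection]\label{coll}
Each instance of Strong Collection has a realiser, provably from $\tau$ alone.
\end{lem}

\begin{proof}
Let $e\Vdash\forall x(x\in a\to\exists y\,F(x,y))$, and let $f$ be a value of $\lambda x.e\,x\,\cn k$. Every set realises a true atomic formula, so $fx\Vdash\exists y\,F(x,y)$ for all $x\in a$. In particular $fx{\downarrow}$ for all $x\in a$. By Proposition \ref{tau}(v), $\cn cfa$ has a value.

Let $r$ be any value of $\cn cfa$. Its domain is $a$. Since \emph{every} value of $fx$ is a realiser, each member of $r$ has the form $\tup{x,\tup{y,w}}$ with $x\in a$ and $w\Vdash F(x,y)$. So $\cn b\,r$ has a unique value $b$. By the definitions of $\cn l$ and $\cn r$,
\begin{align*}
\lambda x.\lambda h.\cn l\,r\,x\ &\Vdash\ \forall x\big(x\in a\to\exists y(y\in b\wedge F(x,y))\big),\\
\lambda y.\lambda h.\cn r\,r\,y\ &\Vdash\ \forall y\big(y\in b\to\exists x(x\in a\wedge F(x,y))\big).
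\end{align*}
By \eqref{let}, the instance is realised by
\[
\lambda e.\Big(\lambda r.\ \cn p\,(\cn b\,r)\,\big(\cn p\,(\lambda x.\lambda h.\cn l\,r\,x)\,(\lambda y.\lambda h.\cn r\,r\,y)\big)\Big)\big(\cn c\,(\lambda x.e\,x\,\cn k)\,a\big).
\]
Again abstract over $a$ and the parameters.
\end{proof}

The proof collects values of a computation and never collects over the formula $w\Vdash F(x,y)$. This is why the complexity of $F$ does not matter.

\begin{thm}[Reduction of Collection]\label{reduction}
Let $T$ be $T(\sigma,\lhd)$, or let $\lhd$ be $\in$ and $T$ be $T(\sigma,\in)+\RDC$. For every finite set $\Phi$ of formulas there is a $T$-provable sentence $\theta$ such that Heyting arithmetic proves the following. If $\Gamma\cup\{D\}$ is a finite set of $\Phi$-formulas and $T\vdash\bigwedge\Gamma\to D$, then
\[
\theta+\TI(\lhd)\vdash\textstyle\bigwedge\Gamma\to D .
\]
\end{thm}

\begin{proof}
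First let $T=T(\sigma,\lhd)$. Enlarge $\Phi$ so that it is as above, and let $\theta$ be $\sigma\wedge\tau$. We are given a deduction of $D$ from $\Gamma$, $\sigma$ and finitely many instances of Strong Collection and $\TI(\lhd)$. Argue in $\theta+\TI(\lhd)$ and assume $\Gamma$. By Lemmas \ref{self}--\ref{coll}, each assumption of the deduction has a realiser. By Lemma \ref{logic}, so does $D$. By Lemma \ref{self}, $D$ holds. All the proofs used here were built by primitive recursion on terms, formulas and deductions, so the argument can be carried out in Heyting arithmetic.

It remains to realise RDC. Let $\mathrm{Start}(g,x)$ say that $g$ is a function on $\omega$ with $g(0)=x$. Let $\mathrm{Next}(g,y,z)$ say that $g(n)=y$ and $g(n+1)=z$ for some $n\in\omega$. RDC states that $\forall y(F(y)\to\exists z(F(z)\wedge G(y,z)))$ and $F(x)$ together imply
\[
\exists g\,\big(\mathrm{Start}(g,x)\wedge\forall y\forall z(\mathrm{Next}(g,y,z)\to F(z)\wedge G(y,z))\big).
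\]
Put Start and Next into $\Phi$. Add a binary constant $\cn i$ to Definition \ref{app}, with the clause
\[
[\tup{\cn i,f}](u)\val H\quad\text{if $H$ is a function on $\omega$, $H(0)=u$, and $[f](H(n))\val H(n+1)$ for all $n$.}
\]
Call $u'$ \emph{reachable} from $u$ if a finite chain of this kind leads from $u$ to $u'$. One instance of RDC shows that $\cn ifu{\downarrow}$ whenever $fu'{\downarrow}$ for all $u'$ reachable from $u$.

Add also two oracles, for sequences of pairs $H(n)=\tup{g(n),r_n}$. The first sends $H$ to $g$. The second sends $H,y,z$ to every $r_{n+1}$ such that $g(n)=y$ and $g(n+1)=z$. Enlarge $\tau$ by the defining equivalence of $\cn i$, its convergence property just stated, and the existence of $g$. Add the finitely many facts about $\omega$ and sequences needed to derive induction along chains from Set Induction.

Now let $e$ realise the first premise of RDC, and let $w\Vdash F(x)$. Let $f$ be a value of $\lambda v.e(\cn p_0v)(\cn p_0(\cn p_1v))$, and let $u=\tup{x,\tup{w,0}}$. By induction along chains, each $u'$ reachable from $u$ has the form $\tup{y,\tup{w',w''}}$ with $w'\Vdash F(y)$, and then
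\[
fu'\Vdash\exists z(F(z)\wedge G(y,z)).
\]
So $\cn ifu$ has a value. For each value $H$ we have $\mathrm{Start}(g,x)$, and
\[
r_{n+1}\Vdash F(g(n+1))\wedge G(g(n),g(n+1))\qquad\text{for all }n.
\]
The first oracle supplies the witness $g$, and Lemma \ref{self} supplies a realiser of $\mathrm{Start}(g,x)$. If $\mathrm{Next}(g,y,z)$ is realised, then it is true, so the second oracle applied to $H,y,z$ realises $F(z)\wedge G(y,z)$. Pairing, abstraction and \eqref{let} give a term realising the conclusion. The rest of the argument is unchanged.
\end{proof}

Theorem \ref{local} follows from Lemma \ref{form} and Theorem \ref{reduction}, with $\Phi=\{\phi,Z,S\}$, $\Gamma=N_n$ and $D=\phi(x_n)$.

\section{The infinitary proof system}\label{sec:inf}

We must now prove the soundness of pure logic with $\TI(\lhd)$. Add a binary predicate letter $R$ to the language. It will be interpreted as $\lhd$. A \textbf{sequent} $\Gamma\Rightarrow D$ has a finite set $\Gamma$ as antecedent and one formula $D$ as succedent. The \textbf{rank} of a formula is its logical depth, so atomic formulas have rank $0$.

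\begin{defn}
Each compound formula $A$ is \textbf{negative} or \textbf{positive}, and has components $A_i$. A negative formula also has sets of hypotheses $\Delta_i$.
\[
\begin{array}{c|c|c|c|c}
A& &\text{indices }i&A_i&\Delta_i\\\hline
A_0\wedge A_1&\text{negative}&0,1&A_i&\varnothing\\
\forall x\,B(x)&\text{negative}&\text{all variables }u&B(u)&\varnothing\\
B\to C&\text{negative}&0&C&\{B\}\\
A_0\vee A_1&\text{positive}&0,1&A_i& \\
\exists x\,B(x)&\text{positive}&\text{all variables }u&B(u)&
\end{array}
\]
\end{defn}

\begin{defn}
The \textbf{rules} with conclusion $\Gamma\Rightarrow D$ are the following.
\[
\begin{array}{l|l|l}
\text{rule}&\text{applicable if}&\text{premises}\\\hline
\mathrm{Ax}&\bot\in\Gamma,\text{ or }D\in\Gamma\text{ is atomic}&\text{none}\\
\Rep&\text{always}&\Gamma\Rightarrow D\\
\Cut_{\Delta,C}&\Delta\text{ has at most one member}&\Gamma\Rightarrow B\ (B\in\Delta);\quad\Gamma,\Delta\Rightarrow C;\quad\Gamma,C\Rightarrow D\\
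\mathrm R^-_A&D=A\text{ is negative}&\Gamma,\Delta_i\Rightarrow A_i\text{ for all }i\\
\mathrm L^-_{A,i}&A\in\Gamma\text{ is negative}&\Gamma\Rightarrow B\ (B\in\Delta_i);\quad\Gamma,A_i\Rightarrow D\\
\mathrm R^+_{A,i}&D=A\text{ is positive}&\Gamma\Rightarrow A_i\\
\mathrm L^+_{A}&A\in\Gamma\text{ is positive}&\Gamma,A_i\Rightarrow D\text{ for all }i
\end{array}
\]
A premise is \textbf{main} if the table displays its succedent as $D$. The \textbf{cut formulas} of $\Cut_{\Delta,C}$ are $C$ and the members of $\Delta$.
\end{defn}

\begin{defn}
The \textbf{finitary calculus} $\mathsf J$ has the same rules, with three changes. First, Rep and the cuts with $\Delta\neq\varnothing$ are omitted. Second, the rules with a premise for every variable have instead one premise, for an eigenvariable not free in the conclusion. Third, there is an axiom
\[
(\mathrm{Ind}_{F,y})\qquad\Gamma\Rightarrow F(y),\qquad\text{provided }\Prog_R(F)\in\Gamma .
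\]
\end{defn}

Without Ind, $\mathsf J$ is a standard sequent calculus for intuitionistic logic, in which $\Gamma,A\Rightarrow A$ always has a cut-free proof. With Ind it proves every instance of $\TI(R)$.

\textbf{Formal heights} are defined like heights, with variables in place of sets. The relation $\prec_\Gamma$ on them is defined as in Definition \ref{heights}, with ``$y\lhd x$'' replaced by ``$yRx$ belongs to $\Gamma$''. It satisfies \eqref{sum}. It depends only on the atomic members of $\Gamma$, and it grows with them.

\section{Formalisation of cut elimination}\label{sec:cut}

We describe infinitary derivations by finite codes. No sets occur in them, and this whole section takes place in Heyting arithmetic. Write $k^-=\max(k-1,0)$.

\begin{defn}\label{codes}
We define the \textbf{codes} $d$. Each has an end sequent $\End(d)=(\Gamma_d\Rightarrow D_d)$, a nonempty formal height $\Ht(d)$ of positive level, and a degree $\deg(d)\in\omega$.
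\begin{enumerate}[label=\arabic*.]
\item Let $\pi$ be a $\mathsf J$-proof. Let $a$ be either $\Omega$, or a variable which is not an eigenvariable of $\pi$ and for which every axiom $\mathrm{Ind}_{F,y}$ in $\pi$ has $yRa$ in its antecedent. Then $(\pi,a)$ is a code, with the end sequent of $\pi$. Its height is the sum of $k+1$ copies of $\omega^a$, where $k$ is the depth of $\pi$. Its degree is the largest rank of a cut formula in $\pi$, or $0$ if there is none.
\item If $D_d=A$ is negative, then $\Inv_{A,i}\,d$ is a code with end sequent $\Gamma_d,\Delta_i\Rightarrow A_i$. If $A$ is any positive formula, then $\Inv_{A,i}\,d$ is a code with end sequent $\Gamma_d\setminus\{A\},A_i\Rightarrow D_d$. In both cases the height and degree are those of $d$.
\item If $D_d=A$, and the heights of $d$ and $e$ have the same level, then $\Red_A(d,e)$ is a code with end sequent $\Gamma_d,\Gamma_e\setminus\{A\}\Rightarrow D_e$. Its height is $\Ht(e)+\Ht(d)$ if $A$ is positive, and $\Ht(d)+\Ht(e)$ otherwise. Its degree is $\max(\deg(d),\deg(e),\rank(A)^-)$.
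\item $\Elim\,d$ is a code with end sequent $\End(d)$, height $\omega^{\Ht(d)}$ and degree $\deg(d)^-$.
\end{enumerate}
\end{defn}

\begin{thm}[Local correctness]\label{correct}
There are primitive recursive functions assigning to each code $d$ a rule $\Rule(d)$ applicable to $\End(d)$, and to each premise $\Gamma_j\Rightarrow D_j$ of that rule a code $d[j]$, such that:
\begin{enumerate}
\item $d[j]$ has succedent $D_j$, and its antecedent is contained in $\Gamma_j$;
\item $\Ht(d[j])\prec_{\Gamma_d}\Ht(d)$;
\item $\deg(d[j])\leq\deg(d)$, and any cut formula of $\Rule(d)$ has rank at most $\deg(d)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use recursion on the finite code. By (i) and (ii) for the shorter codes, all expressions below are again codes. In transferring (ii) from a shorter code we use that Inv, Elim, and $\Red_A$ for compound $A$ remove no atomic formula from an antecedent.

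\medskip\noindent\emph{Embedding.} Consider $(\pi,a)$. If $\pi$ does not end in Ind, take its last rule, and the codes $(\pi_j,a)$ for its immediate subproofs $\pi_j$. For an eigenvariable rule, the premise for the variable $u$ is obtained by substituting $u$ for the eigenvariable, after renaming the other eigenvariables. This preserves the condition on $a$. The height loses at least one summand.

Suppose that $\pi$ is the axiom $\mathrm{Ind}_{F,y}$ with sequent $\Gamma\Rightarrow F(y)$. Put $H=\forall z(zRy\to F(z))$ and $\Gamma'=\Gamma\cup\{H\to F(y)\}$. Form a cut-free $\mathsf J$-proof $\rho$ of $\Gamma\Rightarrow F(y)$ as follows. Start from the axiom $\mathrm{Ind}_{F,z}$ with sequent $\Gamma',zRy\Rightarrow F(z)$, where $z$ is fresh. Two right rules give $\Gamma'\Rightarrow H$. With a logical proof of $\Gamma',F(y)\Rightarrow F(y)$, the left rule for $\to$ gives $\Gamma'\Rightarrow F(y)$. The left rule for $\Prog_R(F)$ then gives $\Gamma\Rightarrow F(y)$.

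The only Ind axiom of $\rho$ has $zRy$ in its antecedent, so $(\rho,y)$ is a code. Take the rule Rep with premise $(\rho,y)$. We have $y\prec_\Gamma a$, since $a=\Omega$ or $yRa\in\Gamma$. Hence $\omega^y+\dots+\omega^y\prec_\Gamma\omega^a$.

\medskip\noindent\emph{Inversion.} Consider $\Inv_{A,i}\,d$ with $A$ negative. If $\Rule(d)=\mathrm R^-_A$, take Rep with premise $d[i]$. Otherwise $\Rule(d)$ is a left rule, a cut, Rep, or Ax with $\bot\in\Gamma_d$. Take the same rule, with $\Inv_{A,i}\,d[j]$ at the main premises and $d[j]$ at the others.

Now let $A$ be positive. If $\Rule(d)=\mathrm L^+_A$, take Rep with premise $\Inv_{A,i}\,d[i]$. Otherwise take $\Rule(d)$, with $\Inv_{A,i}\,d[j]$ at every premise. In each case (i)--(iii) follow directly from (i)--(iii) for $d$.

\medskip\noindent\emph{Reduction.} Consider $\Red_A(d,e)$. If $A$ is atomic, take $\Cut_{\varnothing,A}$ with premises $d$ and $e$. The cut formula has rank $0$, and the heights decrease by \eqref{sum}.

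Let $A$ be negative. If $\Rule(e)$ is not of the form $\mathrm L^-_{A,i}$, then it is applicable to the new end sequent. Take it, with premises $\Red_A(d,e[j])$. If $\Rule(e)=\mathrm L^-_{A,i}$, take $\Cut_{\Delta_i,A_i}$. This cut has the premises of $\mathrm L^-_{A,i}$, for which we take $\Red_A(d,e[j])$. It has one further premise, with succedent $A_i$, for which we take $\Inv_{A,i}\,d$. The cut formulas have smaller rank than $A$. The heights that occur are $\Ht(d)+\Ht(e[j])$ and $\Ht(d)$, and both are below $\Ht(d)+\Ht(e)$.

Let $A$ be positive. If $\Rule(d)=\mathrm R^+_{A,i}$, with premise $d[0]$, take $\Cut_{\varnothing,A_i}$ with premises $d[0]$ and $\Inv_{A,i}\,e$. Again the cut formula has smaller rank than $A$. Otherwise $\Rule(d)$ is a left rule, a cut, Rep, or Ax with $\bot\in\Gamma_d$. Take the same rule, with $\Red_A(d[j],e)$ at the main premises and $d[j]$ at the others. The heights that occur are $\Ht(e)$, $\Ht(d[j])$ and $\Ht(e)+\Ht(d[j])$. All are below $\Ht(e)+\Ht(d)$, by \eqref{sum} and transitivity.

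\medskip\noindent\emph{Cut elimination.} Consider $\Elim\,d$. If $\Rule(d)$ is not a cut, take it, with premises $\Elim\,d[j]$. If it is a cut, number its premises from $0$ in the order of the table, and put $e_j=\Elim\,d[j]$. Take Rep, with premise
\[
\Red_C(e_0,e_1)\quad\text{for }\Cut_{\varnothing,C},
\qquad\qquad
\Red_C(\Red_B(e_0,e_1),e_2)\quad\text{for }\Cut_{\{B\},C}.
\]
Its antecedent is contained in $\Gamma_d$. Its height is a sum of two or three terms $\omega^{\Ht(d[j])}$, so it is below $\omega^{\Ht(d)}$ by clause (c) of Definition \ref{heights}. Its degree is at most $\deg(d)^-$, because the cut formulas have rank at most $\deg(d)$.
\end{proof}

\begin{cor}\label{cutfree}
Every $\mathsf J$-provable sequent is the end sequent of a code of degree $0$.
\end{cor}

\begin{proof}
If $\pi$ is a proof and $(\pi,\Omega)$ has degree $k$, apply Elim $k$ times.
\end{proof}

\section{The soundness of CZF}\label{sec:sound}

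Let $\Phi$ be a finite set of formulas of the language with $R$. Assume that it is closed under subformulas and contains $\bot$, $x\in y$, $x=y$ and $xRy$. An \textbf{assignment} is a function $v$ from variables to sets.

\begin{defn}
$\True_\Phi(A,v)$ is the disjunction, over $\psi(x_1,\dots,x_k)\in\Phi$, of the statements
\[
\text{``for some variables $u_1,\dots,u_k$, $A$ is the formula $\psi(u_1,\dots,u_k)$, and $\psi(v(u_1),\dots,v(u_k))$''.}
\]
In the last part $R$ is read as $\lhd$. A sequent of $\Phi$-formulas is \textbf{true under $v$} if the truth of all members of its antecedent implies the truth of its succedent.
\end{defn}

For each $\psi\in\Phi$, IKP proves $\True_\Phi(\psi(\vec u),v)\leftrightarrow\psi(v(\vec u))$. Indeed, if $\psi(\vec u)$ is also $\psi'(\vec u')$, a finite case distinction on which variables coincide shows that the two readings agree. So $\True_\Phi$ commutes with the connectives and quantifiers on $\Phi$-formulas.

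\begin{thm}[Soundness]\label{sound}
$\IKP+\TI(\eps(\lhd))$ proves that every $\mathsf J$-provable sequent of $\Phi$-formulas is true under every assignment.
\end{thm}

\begin{proof}
For a formal height $\alpha$, let $\alpha^v$ be the height obtained by replacing each variable $u$ by $v(u)$. Induction on the finite derivation of $\beta\prec_\Gamma\alpha$ shows:
\begin{equation}\label{descent}
\text{if $\beta\prec_\Gamma\alpha$ and all members of $\Gamma$ are true under $v$, then $\beta^v\prec\alpha^v$.}
\end{equation}
We prove the following statement by $\prec$-induction on $\gamma$.
\begin{quote}
For every code $d$ of degree $0$ whose end sequent consists of $\Phi$-formulas, and every assignment $v$ with $\Ht(d)^v=\gamma$, the sequent $\End(d)$ is true under $v$.
\end{quote}
This is a single formula in $\gamma$, and by Corollary \ref{cutfree} it implies the theorem.

Let $d$ and $v$ be given, and assume that $\Gamma_d$ is true under $v$. Any cut formula of $\Rule(d)$ is atomic, so all premises of this rule consist of $\Phi$-formulas. Let $v'$ be any assignment which agrees with $v$ on the variables of $\End(d)$ and $\Ht(d)$. By Theorem \ref{correct} and \eqref{descent}, each $d[j]$ has degree $0$ and satisfies $\Ht(d[j])^{v'}\prec\gamma$. By the induction hypothesis and Theorem \ref{correct}(i), every premise of $\Rule(d)$ is true under every such $v'$.

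For a rule with finitely many premises, take $v'=v$. The truth of $D_d$ then follows from the intuitionistic validity of the rule.

Suppose that the rule is $\mathrm R^-_A$ with $A=\forall x\,B(x)$. Choose a variable $u$ which occurs neither in $\End(d)$ nor in $\Ht(d)$. Given a set $a$, let $v'$ be $v$ with the value at $u$ changed to $a$. The premise for $u$ shows that $B(u)$ is true under $v'$. Since $a$ was arbitrary, $A$ is true under $v$.

Finally, suppose that the rule is $\mathrm L^+_A$ with $A=\exists x\,B(x)$. Since $A\in\Gamma_d$, it has a witness $a$. Define $u$ and $v'$ as before. The premise for $u$ shows that $D_d$ is true under $v'$, and hence under $v$.
\end{proof}

\begin{thm}\label{hard}
If $T$ is as in Theorem \ref{reduction}, then $T+\TI(\eps(\lhd))\vdash\RFN(T)$.
\end{thm}

\begin{proof}
Fix $\phi(x)$, and let $\theta$ be given by Theorem \ref{reduction} for $\{\phi,Z,S\}$. Let $\eta$ be the sentence $\forall x\forall y(yRx\leftrightarrow y\lhd x)$. Choose $\Phi$ as at the start of this section, containing $\theta,\eta,\phi,Z,S$.

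Argue in $T+\TI(\eps(\lhd))$. Let $n\in\omega$ and suppose that $T$ proves $\phi(\bar n)$. By Theorem \ref{reduction}, $\theta+\TI(\lhd)$ proves $\bigwedge N_n\to\phi(x_n)$. Since $\eta$ and $\TI(R)$ imply $\TI(\lhd)$, the calculus $\mathsf J$ proves
\[
\theta,\ \eta,\ N_n\ \Rightarrow\ \phi(x_n).
\]
Take an assignment with $v(x_i)=i$ for $i\leq n$. The sentence $\theta$ is true because it is a fixed theorem of $T$. The sentence $\eta$ is true by the reading of $R$, and $N_n$ is true by the choice of $v$. By Theorem \ref{sound}, $\phi(n)$ holds.
\end{proof}

Lemma \ref{form}, Corollary \ref{easy} and Theorem \ref{hard} together prove Theorem \ref{main}. By G\"odel's second incompleteness theorem, no consistent theory covered by it proves $\TI(\epsO)$, although each proves induction on every single level $E_n$.

\section{Classical theories and full Separation}\label{sec:other}

Without full Collection, the argument also applies to classical logic.

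\begin{prop}\label{classical}
Let $U$ be a classical theory containing KP, axiomatised by one sentence $\sigma$ and $\TI(\lhd)$. Then $U+\TI(\eps(\lhd))\vdash\RFN(U)$.
\end{prop}

\begin{proof}
Let $A^N$ arise from $A$ by expressing $\vee$ and $\exists$ through $\neg$, $\wedge$ and $\forall$. Let $\xi$ be the sentence saying that $\neg\neg P\to P$ for the atomic formulas $P$ of the language with $R$. Let $\eta$ be as above, and include the equality axioms in $\sigma$. The translation maps instances of $\TI(R)$ to instances of $\TI(R)$. So if $U$ proves $\phi(\bar n)$, the G\"odel--Gentzen translation gives a $\mathsf J$-proof of
\[
\xi,\ \sigma^N,\ \eta^N,\ N_n^N\ \Rightarrow\ \phi^N(x_n).
\]
Apply Theorem \ref{sound}, and use that $U$ proves $A\leftrightarrow A^N$.
\end{proof}

KP is finitely axiomatisable over Set Induction. So Proposition \ref{classical} and Corollary \ref{easy} show that our $\TI(\epsO)$ is equivalent over KP to $\RFN(\KP)$, and hence to the schema of \cite{SR22}.

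In ZF, an induction schema collapses to one sentence. Let $\WF(\lhd)$ say that every nonempty set has a $\lhd$-minimal element. The next lemma extends the closing observation of \cite{SR22}; for the connection between reflection and class induction see also \cite{Fre20}.

\begin{lem}\label{zf}
Over ZF, $\TI(\lhd)$ is equivalent to $\WF(\lhd)$, and it implies $\TI(\eps(\lhd))$.
\end{lem}

\begin{proof}
Induction for the formula $x\notin a$ gives $\WF(\lhd)$. Conversely, suppose that $F$ is progressive and fails somewhere. Choose $V_\alpha$ which contains the parameters and a counterexample, and which reflects $F$, $\lhd$ and $\exists y(y\lhd x\wedge\neg F(y))$. Then $\{x\in V_\alpha:\neg F(x)\}$ is nonempty and has no minimal element.

It remains to derive $\WF(\eps(\lhd))$ from $\WF(\lhd)$. Let $X$ be a nonempty set of heights. By Collection there is a set $a$ such that the members of $X$ are built from $a\cup\{\Omega\}$, and each true relation $\beta\prec\alpha$ between them has a derivation using only heights built from $a\cup\{\Omega\}$. Let $\rho$ be the rank function of $\lhd$ on $a$, and let $\rho(\Omega)$ exceed its values. Let $\rho(\omega^{\alpha_1}+\dots+\omega^{\alpha_k})$ be the natural sum of the ordinals $\omega^{\rho(\alpha_i)}$. Each step in these derivations lowers $\rho$. So a member of $X$ with least value is minimal.
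\end{proof}

\begin{cor}\label{gap}
For every sentence $\sigma$, $\ZF+\sigma$ proves $\RFN(\CZF+\sigma)$, and hence the consistency of $\CZF+\sigma$.
\end{cor}

\begin{proof}
$\ZF+\sigma$ contains $\CZF+\sigma$, and it proves $\TI(\epsO)$ by Lemma \ref{zf}. Apply Theorem \ref{main}.
\end{proof}

\begin{prop}\label{notfinite}
No consistent classical theory axiomatised by one sentence and a schema $\TI(\lhd)$ contains ZF. In particular, if ZF is consistent, then CZF is not finitely axiomatisable over Set Induction.
\end{prop}

\begin{proof}
By Lemma \ref{zf} and Proposition \ref{classical}, such a theory would prove its own consistency. For the second claim, add excluded middle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $\delta$ be $\forall x(\varnothing\in x\vee\varnothing\notin x)$. With full Separation, $\delta$ yields excluded middle for every formula $A$: apply it to $\{u\in\{\varnothing\}:A\}$. So for each theory $T$ in the statement, $T+\delta$ is ZF, provably in arithmetic.

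Suppose that $T+\TI(\lhd)$ proves $\RFN(T)$, and put $W=\WF(\lhd)$. By Lemma \ref{zf}, $\ZF+W$ contains $T+\TI(\lhd)$. Hence it proves
\[
\Prov_T(\ulcorner\neg(\delta\wedge W)\urcorner)\to\neg(\delta\wedge W).
\]
It also proves $\delta\wedge W$. So it proves the consistency of $T+\delta+W$, which is its own consistency. Therefore ZF refutes $W$. If in addition $T+\RFN(T)$ proves $\TI(\lhd)$, then $\ZF+\RFN(\ZF)$ proves $W$ and is inconsistent.
\end{proof}

The proof of Lemma \ref{zf} uses classical reflection. We do not know whether intuitionistic ZF itself proves $\TI(\epsO)$.

\begin{thebibliography}{Mos69}

\bibitem[Acz78]{Acz78} P.~Aczel, The type theoretic interpretation of constructive set theory, in \emph{Logic Colloquium '77}, North-Holland, 1978, 55--66.

\bibitem[AR01]{AR01} P.~Aczel and M.~Rathjen, \emph{Notes on constructive set theory}, Report 40, Institut Mittag-Leffler, 2001.

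\bibitem[Bee79]{Bee79} M.~Beeson, Goodman's theorem and beyond, \emph{Pacific J. Math.} 84 (1979), 1--16.

\bibitem[Buc91]{Buc91} W.~Buchholz, Notation systems for infinitary derivations, \emph{Arch. Math. Logic} 30 (1991), 277--296.

\bibitem[Fre20]{Fre20} A.~Freund, Set-theoretic reflection is equivalent to induction over well-founded classes, \emph{Proc. Amer. Math. Soc.} 148 (2020); arXiv:1909.00677.

\bibitem[Fri22]{Fri22} E.~Frittaion, A note on fragments of uniform reflection in second order arithmetic, \emph{Bull. Symb. Log.} 28 (2022), 451--465.

\bibitem[Gen43]{Gen43} G.~Gentzen, Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie, \emph{Math. Ann.} 119 (1943), 140--161.

\bibitem[Goo78]{Goo78} N.~D. Goodman, Relativized realizability in intuitionistic arithmetic of all finite types, \emph{J. Symb. Log.} 43 (1978), 23--44.

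\bibitem[KL68]{KL68} G.~Kreisel and A.~L\'evy, Reflection principles and their use for establishing the complexity of axiomatic systems, \emph{Z. Math. Logik Grundlagen Math.} 14 (1968), 97--142.

\bibitem[Min78]{Min78} G.~E. Mints, Finite investigations of transfinite derivations, \emph{J. Soviet Math.} 10 (1978), 548--596.

\bibitem[Mos69]{Mos69} Y.~N. Moschovakis, Abstract first order computability I, \emph{Trans. Amer. Math. Soc.} 138 (1969), 427--464.

\bibitem[Rat12]{Rat12} M.~Rathjen, From the weak to the strong existence property, \emph{Ann. Pure Appl. Logic} 163 (2012), 1400--1418.

\bibitem[Sch77]{Sch77} H.~Schwichtenberg, Proof theory: some applications of cut-elimination, in \emph{Handbook of Mathematical Logic}, North-Holland, 1977, 867--895.

\bibitem[SR22]{SR22} S.~Shu and M.~Rathjen, Kreisel--L\'evy-type theorems for Kripke--Platek and other set theories, arXiv preprint, December 2022.

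\bibitem[Tha71]{Tha71} L.~H. Tharp, A quasi-intuitionistic set theory, \emph{J. Symb. Log.} 36 (1971), 456--460.

\end{thebibliography}

\end{document}
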